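\documentclass[12pt]{amsart}
\usepackage{amssymb,amstext,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rk}{\mathop\mathrm{rk}}
\newcommand{\Proof}{\noindent{\it Proof.}\ \ }
\newcommand{\QED}{\ \ $\Box$\par\medskip}

\title{Gonality in connected components of moduli of real polarized K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Nikulin determined which real polarized K3 surfaces deform to
hyper-elliptic ones. We solve this problem for gonality at most $d$, for
every $d$, by finding the least gonality in each connected component of
moduli.

We also find all the gonalities which occur in a component. The answer is
in closed form, except for two topological types of the real part. For
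these, the small gonalities are described arithmetically, and the large
ones are given by a finite procedure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The connected components of moduli of real polarized K3 surfaces were
enumerated by Nikulin in \cite{N79} and \cite{N05}. We recall these results
in Sect.~\ref{known}.

By a real polarized K3 surface $(X,P)$ we mean a K3 surface with an
anti-holomorphic involution $\varphi$ and a primitive ample class $P$ such
that $\varphi(P)=-P$. (In \cite{N05} one fixes a very ample multiple of
$P$, which gives the same components.) We write $n=P^2=2g-2$. A connected
component $\M$ of moduli has the invariants
\begin{equation}
(r,a,\delta_\varphi;\,n,\delta_P,\delta_{\varphi P}),\qquad 1\le r\le 20.
\label{inv}
\end{equation}
They determine $\M$ if $r\le 18$. For $r=19$ the real part $X(\br)$ is
$T_1\amalg(T_0)^8$ or $(T_0)^9$, and for $r=20$ it is $(T_0)^{10}$. Here
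$T_0$ is a sphere and $T_1$ is a torus.

If $|P|$ has no base points, all its smooth curves have the same gonality
over $\bc$, which we call the {\it gonality} of $(X,P)$. Otherwise $X$ has
an elliptic pencil of degree one, and we say that the gonality is $1$.
The gonality is at most $[(g+3)/2]$, with equality for a very general
surface. Over $\bc$ all smaller values occur \cite{Kn03}. Let $\Gamma(\M)$
be the set of gonalities of the surfaces in $\M$, and let $\gamma(\M)$ be
its least element.

The main theorem of \cite{N05}, which builds on work of Nikulin and Saito
\cite{NS} (continued in \cite{NS2}), lists the components containing a
hyper-elliptically polarized surface. These are the components with
$\gamma(\M)\le 2$. They include all components with $g\le3$, and {\it we
assume throughout that $g\ge4$}. We consider the general question:
{\it which real polarized K3 surfaces are deformations of real polarized K3
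surfaces of gonality at most $d$, or exactly $d$?}

Our first result answers the first form of the question for all $d$. Put
$$
e=\begin{cases}
1&\text{if $\delta_P=1$ and $(r,a,\delta_\varphi)\ne(14,6,0)$,}\\
4&\text{if $r+a=22$ and $\delta_{\varphi P}=0$,}\\
2&\text{otherwise.}
\end{cases}
$$
Thus $e=4$ means that $X(\br)$ consists of spheres and is homologous to
$P$ modulo $2$.

\begin{theorem}\label{least}
(i) If $r\le18$, then $\gamma(\M)=\min\{e,[(g+3)/2]\}$.

(ii) The components with $X(\br)=T_1\amalg(T_0)^8$ correspond to the forms
$f=f_0x^2+2f_1xy+f_2y^2$ with $f_i\in\bz$, $\gcd(f_0,f_1,f_2)=1$ and
$f_1^2-f_0f_2=g-1$, up to sign and $GL_2(\bz)$. The number $\gamma(\M)$ is
the least non-zero value of $|f|$ on $\bz^2$, and
$\gamma(\M)\le\sqrt{g-1}$.

(iii) The components with $X(\br)=(T_0)^9$ correspond to the primitive
integral solutions of $p_1^2+p_2^2-p_3^2=g-1$, up to integral automorphisms
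of the left side. The number $\gamma(\M)$ is the least non-zero value of
$2|p_1x+p_2y-p_3z|$ on the integral solutions of $x^2+y^2=z^2$, and
$\gamma(\M)\le\sqrt{2(g-1)}$.

(iv) If $X(\br)=(T_0)^{10}$, then $\gamma(\M)=[g/2]+1$.

In each of the cases (ii), (iii) there are components with
$\gamma(\M)>\frac23\sqrt{g-1}$ for infinitely many $g$.
\end{theorem}

The whole set $\Gamma(\M)$ is more delicate, since the gonality can be
computed by a pair of complex conjugate pencils. We need one more number
$\mu$. Put $\mu=2$ if $\delta_P=1$, and $\mu=\infty$ if $\delta_P=0$ and
$a=1$. If $\delta_P=0$ and $a\ge2$, put
$\tau=(r\bmod 8,\ a,\ g\bmod 4)$ and read $\mu$ from the table.
\begin{center}
\small
\begin{tabular}{l|l|c}
 &special values of $\mu$&otherwise\\ \hline
$\delta_\varphi=0$&$4$ if $\tau=(2,2,3)$&$2$\\ \hline
$\delta_{\varphi P}=0$&$5$ if $\tau=(4,2,3),(5,3,0)$&$3$\\ \hline
$\delta_\varphi=\delta_{\varphi P}=1$&$3$ if $\tau=(1,3,2),(1,3,3),(2,4,3)$&$2$\\
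 &$4$ if $r>2$, $\tau=(2,2,0),(2,2,2),(3,3,0),(3,3,3)$&\\
 &$8$ if $r=2$&
\end{tabular}
\end{center}
For even $g$, let $\kappa\in\{3,5\}$ be congruent to $g-1$ modulo $4$.

\begin{theorem}\label{all}
Let $r\le18$. Then $\Gamma(\M)$ consists of $[(g+3)/2]$ and of the integers
$d$ with $1\le d\le(g+1)/2$ which satisfy at least one of the following
conditions:

(i) $e$ divides $d$.

(ii) $d$ is even and $d^2\ge2g$.

(iii) $d$ is odd and $d^2\ge\mu g$.

(iv) $d$ is odd, $g$ is even, $\delta_P=0$, $r\ge2$,
$d^2\ge\kappa(g+3)$, $2d\le g-1-\kappa$, and $(g,d)$ is none of the pairs
\begin{equation}
(52,13),\quad(82,21),\quad(186,31).
\label{sporadic}
\end{equation}
\end{theorem}

For $r=20$, Theorem \ref{least} already gives
$\Gamma(\M)=\{[g/2]+1,[(g+3)/2]\}$. For $r=19$ the invariants \eqref{inv}
do not determine $\Gamma(\M)$. In this case Theorem \ref{th19} describes
the elements with $d^2<2g$. For the larger elements we obtain only a finite
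procedure, and no closed formula.

The proofs use Nikulin's enumeration of components, but not the
classification of hyper-elliptic deformations. They also use the results of
Green and Lazarsfeld \cite{GL}, Ciliberto and Pareschi \cite{CP} and
Knutsen \cite{Kn09}, which express the gonality through the Picard lattice.
In Sect.~\ref{secgon} we study lattices with two conjugate pencils. In
Sect.~\ref{secdef} we decide in which components they occur.

\section{Gonality of real polarized K3 surfaces}\label{secgon}

\subsection{Known results on components and on gonality}\label{known}

We write $[x,y,\dots]$ for the lattice generated by $x,y,\dots$ and
$[x,y,\dots]_{pr}$ for its primitive closure. A {\it root} is a vector of
square $-2$. A {\it hyperbolic} lattice is non-degenerate and has exactly
one positive square. The lattices $D_4$, $E_8$ are negative definite,
$I_{p,q}$ is the diagonal unimodular lattice of signature $(p,q)$, and
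$K(2)$ is $K$ with the form doubled. The standard isotropic basis of the
even unimodular plane $U$, or of $U(2)$, is $u_1,u_2$. The standard basis
of $I_{1,k}(2)$ is $v_0,\dots,v_k$, where $v_0^2=2$.

Let $L=H_2(X(\bc),\bz)$. Let $L^\varphi$ and $N=L_\varphi$ be the
sublattices on which $\varphi$ is $1$ and $-1$. Their signatures are
$(1,r-1)$ and $(2,20-r)$. We put $\bar x=-\varphi(x)$, and call $x$
{\it real} if $\bar x=x$.

Let $A=N^*/N\cong(\bz/2\bz)^a$. We identify $A$ with
$(L^\varphi)^*/L^\varphi$ by matching $(x+\bar x)/2$ with $(x-\bar x)/2$
for $x\in L$. It carries the forms
$$
Q(z)=2z^2\bmod 4,\qquad B(z,z')=2z\cdot z'\bmod 2\qquad(z,z'\in N^*).
$$
For $z\in(L^\varphi)^*$ we have $Q(z)=-2z^2$. Let $\chi\in A$ be the
characteristic element: $B(\chi,\xi)\equiv Q(\xi)\bmod2$ for all $\xi$.
The invariants $\delta_\varphi,\delta_P,\delta_{\varphi P}\in\{0,1\}$ are
as follows. We have $\delta_\varphi=0$ if and only if $\chi=0$. We have
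$\delta_P=0$ if and only if $P/2\in N^*$; then $P/2$ has a class
$\pi\ne0$ in $A$, and $Q(\pi)\equiv g-1$. Finally, $\delta_{\varphi P}=0$
if and only if $\delta_P=0$ and $\pi=\chi$.

\begin{theorem}[Nikulin]\label{nik}
(a) {\rm\cite[Theorem 3.10.1]{N79}} The components $\M$ correspond
bijectively to the isomorphism classes of triplets $(L,\varphi,P)$, where
$L$ is even unimodular of signature $(3,19)$, $\varphi$ is an involution
with $L^\varphi$ hyperbolic, and $P\in L_\varphi$ is primitive with
$P^2>0$.

(b) {\rm\cite[Theorems 3.6.2, 3.6.3]{N79}} An indefinite even
$2$-elementary lattice is determined by its signature, by $a$, and by
whether $\chi=0$. All automorphisms of its discriminant form come from
isometries. Hence, for fixed $(r,a,\delta_\varphi)$, the components
correspond to the $O(N)$-orbits of the vectors $P$.

(c) {\rm\cite[Theorem 4]{N05}} For $r\le18$, the invariants \eqref{inv}
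determine the component.
\end{theorem}

We record what (b) gives for the possible $(r,a,\delta_\varphi)$, listed in
\cite[Figure 1]{N05}. Let $r\le18$. If $r+a=22$, then $N$ is a unimodular
lattice with the form doubled. For $(14,6,0)$ we have
$N=U(2)\oplus U(2)\oplus D_4$. In all other cases $N=U\oplus N'$, where
$N'$ is hyperbolic of rank at least two. Each of the lattices $N'$ and
$L^\varphi$ (the latter for any $r$) either has a summand $U$, or is one of
\begin{equation}
I_{1,k}(2),\qquad U(2)\oplus K\quad(K=0,\ D_4,\ E_8(2)).
\label{noU}
\end{equation}

\begin{lemma}\label{iso}
Let $T$ be $L^\varphi$ or $N'$, with $\rk T\ge2$, and let $0\ne\xi\in A$.
If $T=I_{1,k}(2)$, assume $\xi\ne\chi$. Then there are $z\in T^*$ of class
$\xi$ and $c\in T$ with $c^2=0$, $z\cdot c=1$.
\end{lemma}

\Proof If $T=U\oplus K$, take $z\in u_1+K^*$ and $c=u_2$. In the two cases
\eqref{noU}, consider respectively the vectors $v_0+v_i$, $i\ge 1$, and the
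vectors $u_1$, $u_2$, $u_1+u_2+\rho$ with $\rho\in K$, $\rho^2=-4$. Each
such $c$ is isotropic with $c\cdot T=2\bz$, and the classes of the vectors
$c/2$ span $\chi^\perp$. So for $z$ of class $\xi$ one of the products
$z\cdot c$ is odd. Adding a vector of $T$ to $z$, we make it $1$. \QED

Let $S$ be an even hyperbolic lattice containing $P$. A {\it splitting} in
$S$ is an equality $P=D+D'$ where $D,D'\in S$ have non-negative squares and
positive degrees $D\cdot P$, $D'\cdot P$. Let $\gamma(S)$ be the minimum of
$[(g+3)/2]$ and of the products $D\cdot D'$ over all splittings. Since
$(P-D)^2=n-2D\cdot P+D^2$, we have
\begin{equation}
\gamma(S)\le D\cdot P-D^2\quad\text{if }D\in S,\ D^2\ge0,\
0<D\cdot P\le g-1.
\label{upper}
\end{equation}

\begin{theorem}[\cite{SD}, \cite{GL}, \cite{CP}, \cite{Kn09}]\label{gl}
The gonality of $(X,P)$ is $\gamma(S_X)$, where $S_X$ is the Picard
lattice of $X$ over $\bc$.
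\end{theorem}

Let us indicate how this is contained in the cited papers. If $|P|$ has
base points, there is an elliptic curve of degree $1$ by \cite{SD}, and
$\gamma(S_X)=1$. Otherwise, by \cite{GL}, the smooth curves of $|P|$ have
Clifford index $\gamma(S_X)-2$; see \cite[Sect.~2]{Kn03} for this form of
the result. By \cite[Theorem 2]{Kn09}, their gonality is the Clifford index
plus $2$, unless $P$ is divisible by $3$ or is orthogonal to a smooth
rational curve. Our $P$ is primitive and ample, so neither happens.

Fix the triplet $(L,\varphi,P)$ of a component $\M$. We call a sublattice
$S\subset L$ {\it admissible} if it is primitive, hyperbolic and
$\varphi$-invariant, contains $P$, and has no root orthogonal to $P$. The
next lemma is standard.

\begin{lemma}\label{periods}
$\Gamma(\M)$ is the set of numbers $\gamma(S)$ for admissible $S$. In
particular, it contains $\gamma(\bz P)=[(g+3)/2]$.
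\end{lemma}

\Proof The Picard lattice of a surface in $\M$ is admissible. Conversely,
let $S$ be admissible. Both $S^\perp\cap L^\varphi$ and $S^\perp\cap N$ are
hyperbolic. Take very general vectors $\omega_+$, $\omega_-$ in their real
spans with $\omega_+^2=\omega_-^2>0$. The vectors of $L$ orthogonal to
$\omega=\omega_++i\omega_-$ form $S$. By surjectivity of the period map
\cite{Ku}, there is a marked K3 surface with period $\omega$. Changing the
marking by reflections and a sign, we make $P$ ample. Since $\varphi$
takes $\omega$ to its complex conjugate and $P$ to $-P$, the Torelli
theorem \cite{PS} shows that $\varphi$ comes from an anti-holomorphic
involution. Now apply Theorems \ref{nik}(a) and \ref{gl}. \QED

\subsection{Lattices with one or two elliptic pencils}

The first case of the following lemma is the computation of \cite{Kn03}.

\begin{lemma}\label{one}
Let $C\in N$, $C^2=0$, $C\cdot P=d>0$ and $S=[P,C]_{pr}$. Suppose that
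either $S=[P,C]$ and $2d\le g+1$, or $S=[C,(P+C)/2]$ and $2d\le g-1$. Then
$S$ is admissible and $\gamma(S)=d$.
\end{lemma}

\Proof A vector $xP+yC$ orthogonal to $P$ has square $-x^2n$. If it is a
root, then $x=\pm1/2$ and $n=8$. Then $y=\mp4/d$ lies in $\frac12+\bz$, so
$d=8$, contrary to $2d\le g-1$.

If $D=xP+yC$ belongs to a splitting, multiplication by $C$ gives
$0\le x\le1$. For $x=0,1$ the product $D\cdot D'$ is a positive multiple of
$d$, and for $x=1/2$ it is $(g-1)/2\ge d$. The value $d$ is attained at
$D=C$. \QED

Now let $m\ge2$, $d\ge1$, and consider independent vectors $P,E,\bar E$
with
$$
P^2=2g-2,\quad E^2=\bar E^2=0,\quad E\cdot\bar E=m,\quad
P\cdot E=P\cdot\bar E=d.
$$
Put $F=E+\bar E$. We define even lattices $S_j=S_j(m,d)=[R,E,\bar E]$ for
$j=1,2$ under the following standing assumptions.

\smallskip
For $j=1$: $R=P$, and $2d\le g+1$.

For $j=2$: $R=(P-F)/2$, $g$ is even, $m=\kappa$, $d$ is odd, and
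$2d\le g-1-m$.
\smallskip

\noindent The lattice $S_j$ is hyperbolic exactly when the integer
$$
\Delta=(R\cdot E)^2-\frac{mR^2}2=\frac{d^2-m(g-1)}{j^2}
$$
is positive. To $D\in S_j$ we attach coordinates $(x,s,h)$, where $x$ is the
coefficient of $R$, $D\cdot E=s+h$ and $D\cdot\bar E=s-h$. The triples
which occur are those with $x,s\pm h\in\bz$ and
$s\pm h\equiv x\,R\cdot E\bmod m$. In particular, $h\in\frac m2\bz$. We
have $P=(j,d,0)$. Projecting to the plane $[E,\bar E]$ and to its
orthogonal complement, we get
\begin{equation}
\tfrac m2\,D\cdot D'=ss'-hh'-xx'\Delta .
\label{prod}
\end{equation}

\begin{lemma}\label{smallD}
We have $\gamma(S_j)<d$ if $m\le5$ and $0<\Delta<m$. The same is true if
$j=2$ and $(g,d)$ is one of the pairs \eqref{sporadic}.
\end{lemma}

\Proof From $d^2>m(g-1)\ge2m(d-1)$ we get $d\ge2m-1$. Since
$\Delta\equiv(R\cdot E)^2\bmod m$ and $m\le5$, we have $\Delta=k^2$, where
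$k=1$, or $k=2$ and $m=5$. Moreover, $R\cdot E\equiv\epsilon k\bmod m$ with
$\epsilon=\pm1$, and for $m=2$ we take $\epsilon=1$. The vector
$(\epsilon,k,0)\in S_j$ is isotropic of degree $2k(d-\epsilon jk)/m$. This
is positive because $d^2>j^2\Delta$. By \eqref{upper}, it suffices to show
that it is less than $d$, that is,
$$
(m-2k)d>-2\epsilon jk^2 .
$$
This is clear for $\epsilon=1$. For $\epsilon=-1$ it follows from
$d\ge2m-1$, unless $j=k=2$. In that case $d=2R\cdot E+5\equiv1\bmod10$, and
we need $d>16$. The value $d=11$ would give $g=22$, contrary to
$2d\le g-6$.

For the pairs \eqref{sporadic}, the vectors $(P-yF)/2$ with $y=3,3,5$ are
isotropic of degrees $12$, $18$, $30$ respectively. \QED

\begin{lemma}\label{two}
Let $\Delta\ge m$, $m\in\{2,3,4,5,8\}$, and let $d$ be odd if $m>2$. For
$j=1$, assume that $g\ne33$ if $m=5$, and that $g$ is even and
$(g,d)\ne(54,21)$ if $m=8$. For $j=2$, assume that $(g,d)$ is not in
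\eqref{sporadic}. Then $S_j$ has no root orthogonal to $P$, and
$\gamma(S_j)=d$.
\end{lemma}

\Proof From $d^2\ge mg\ge m(2d-1)$ we get $d\ge2m$. It follows that
$n>2jd$.

Let $\rho=(x,s,h)\ne0$ be orthogonal to $P$. By \eqref{prod} we have
$ds=jx\Delta$, and then
$$
-\rho^2=\frac{2h^2}m+xs\,\frac n{jd}.
$$
If $x=0$, then $s=0$ and $h\in m\bz$, so $-\rho^2\ge2m$. If $x\ne0$, then
either $h=0$ and $xs\ge1$, or $|h|\ge m/2$ and $xs\ge1/2$. In all cases
$-\rho^2>2$.

By \eqref{upper} for $E$, we have $\gamma(S_j)\le d$. Take a splitting with
$D=(x,s,h)$ and $D'=(x',s',-h)$. Then $x+x'=j$ and $s+s'=d$. The vectors
$D,D',E,\bar E$ lie in the closed positive cone, so
$$
s,s'\ge|h|,\qquad s^2\ge h^2+x^2\Delta,\qquad s'^2\ge h^2+x'^2\Delta .
$$

We claim that $s\ge m/2$, and likewise $s'\ge m/2$. This is clear if
$h\ne0$. If $h=x=0$, then $s$ is a positive multiple of $m$. If $h=0$ and
$x\ne0$, then $s$ is an integer with $s^2\ge m$, which suffices for
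$m\le5$. For $m=8$ we have $\Delta\equiv1\bmod8$, so $s\le3$ forces $s=3$,
$x=\pm1$, $\Delta=9$ and $d\equiv\pm3\bmod8$. Then $8(g-1)=d^2-9$ is
divisible by $16$, although $g$ is even. The claim follows.

By \eqref{prod}, the required inequality $D\cdot D'\ge d$ is
\begin{equation}
\Bigl(s-\frac m2\Bigr)\Bigl(s'-\frac m2\Bigr)+h^2-xx'\Delta\ge\frac{m^2}4 .
\label{need}
\end{equation}

{\bf The case $xx'<0$.} Here $-xx'\Delta\ge2m\ge m^2/4$.

{\bf The case $xx'=0$.} We may assume $x=0$, and \eqref{need} is clear if
$h\ne0$. If $h=0$, then $s=my$ with an integer $y\ge1$, and \eqref{need}
reads $(2y-1)(2s'-m)\ge m$. This holds when $s'\ge m$. Since $d\ge2m$ and
$s'^2\ge j^2m$, that covers each of the cases $y=1$, $m=2$, $j=2$.

Otherwise $y\ge2$, $j=1$, and $s'=d-my$ is odd for even $m$. So $(m,s')$ is
one of
$$
(3,2),\ (4,3),\ (5,3),\ (5,4),\ (8,5),\ (8,7).
$$
The inequality fails only if $y=2$ and $(m,s')=(5,3)$ or $(8,5)$. Then
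$m\le\Delta\le s'^2$ gives $(g,d)=(33,13)$ or, as $g$ is even for $m=8$,
$(g,d)=(54,21)$. Both are excluded.

{\bf The case $xx'>0$.} Here $j=2$ and $x=x'=1$. Thus
$D-D'=yE+y'\bar E$ with $y,y'$ odd, and $4D\cdot D'=n-2myy'$. If
$yy'\le1$, this is at least $n-2m\ge4d$. Otherwise we may assume $y,y'>0$,
and $s-s'=m(y+y')/2\ge2m$. Since $\Delta\le s'^2-h^2$, the inequality
\eqref{need} follows from
$$
\Bigl(s'-\frac m2\Bigr)(s-s'-m)+2h^2\ge\frac{m^2}2 .
$$
This holds if $h\ne0$. If $h=0$, then $y=y'\ge3$, and it reads
$(2s'-m)(y-1)\ge m$. It fails only for $(m,s',y)=(3,2,3)$, $(5,3,3)$,
$(5,3,5)$. In these cases $d=2s'+my$, and $\Delta=s'^2$ because
$m\le\Delta\le s'^2$ and $\Delta\equiv s'^2\bmod m$. We obtain exactly the
pairs \eqref{sporadic}. \QED

\subsection{Restrictions imposed by the real structure}\label{restr}

Let $S$ be admissible and $d=\gamma(S)\le(g+1)/2$. Choose a splitting
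$P=D+D'$ with $D\cdot D'=d$ and $D^2\le D'^2$. We call it {\it minimal}.
Then $D\cdot P=d+D^2\le g-1$. If $D$ is not real, put
\begin{equation}
F=D+\bar D\in N,\qquad w=D-\bar D\in L^\varphi,\qquad w^2=-2m .
\label{Fw}
\end{equation}
Here $m\ge2$, since $w$ is a non-zero vector of $S$ orthogonal to $P$. We
have $F^2=4D^2+2m$, so the class $\xi\in A$ of $F/2$ satisfies
$Q(\xi)\equiv m\bmod4$.

\begin{lemma}\label{nonreal}
If $D$ is not real, then
\begin{equation}
d^2\ge m(g-1)+D^2D'^2 .
\label{hodge}
\end{equation}
Equality holds if and only if $F=P$, and then $m=2$, $g=2d-1$ and $d$ is
even. Moreover, $d^2\ge\min\{m,5\}\,g$.
\end{lemma}

\Proof We have
\begin{equation}
(F\cdot P)^2-nF^2=4\bigl(d^2-D^2D'^2-m(g-1)\bigr).
\label{det}
\end{equation}
Since $S$ is hyperbolic, this is non-negative, and it vanishes exactly when
$F\in\bz P$. As $0<F\cdot P\le n$, that means $F=P$. Then $D'=\bar D$,
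$d=D^2+m$ and $g-1=2d-m$. Now $2d\le g+1$ gives $m=2$, and $d$ is even.

Suppose that $d^2<\min\{m,5\}g$. If $m\ge6$, then $6(g-1)\le d^2<5g$, so
$g\le5$ and $d\le3$, which is absurd. Thus $m\le5$. If $F=P$, then
$d^2<4d-2$, so $d=2$ and $g=3$, which we have excluded. Hence
$$
D^2D'^2<d^2-m(g-1)<m\le5 .
$$
It follows that $D^2=0$, and $[P,D,\bar D]$ is $S_1(m,d)$ with
$0<\Delta<m$. Lemma \ref{smallD} gives $\gamma(S)<d$, a contradiction.
\QED

The next lemma is a real form of Reid's principle \cite{Re} that pencils of
small degree on curves on a K3 surface are cut out by elliptic pencils.

\begin{lemma}\label{small}
If $S$ is admissible, $d=\gamma(S)$ and $d^2<2g$, then $S$ contains a real
isotropic vector of degree $d$.
\end{lemma}

\Proof We have $d\le(g+1)/2$, since $(g+2)^2/4\ge2g$. Take a minimal
splitting. By Lemma \ref{nonreal} it is real, and we may assume that
$\alpha=D^2$ and $\beta=D'^2$ satisfy $2\le\alpha\le\beta$. As $P$ is
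primitive, $D$ and $D'$ are independent, so $\alpha\beta<d^2$. Therefore
$$
d^2<2g=\alpha+\beta+2d+2\le\alpha\beta/2+2d+4<d^2/2+2d+4 .
$$
Thus $d\le5$, and $(d,\alpha,\beta)$ is $(3,2,2)$, $(3,2,4)$, $(5,2,12)$ or
$(4,2,6)$. In the first case $D'-D$ is a root orthogonal to $P$. In the
second and third, $D'-D$ and $D'-2D$ respectively are isotropic of degrees
$2$ and $3$, contrary to \eqref{upper}. In the last case $D'-D$ is
isotropic of degree $4$, as required. \QED

\section{Deformations of real $d$-gonal polarized K3 surfaces}
\label{secdef}

Here we prove Theorems \ref{least} and \ref{all}.

\subsection{The case $r\le18$}

We first explain the number $\mu$. For $\delta_P=0$, put
$\Xi=\{\xi\in A\mid B(\xi,\pi)=1\}$. Note that $\pi\in\Xi$ exactly when $g$
is even.

\begin{lemma}\label{mu}
Let $\delta_P=0$. If $\mu\ne8$, then $\mu$ is the least integer $m\ge2$
which is congruent modulo $4$ to $Q(\xi)$ for some
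$\xi\in\Xi\setminus\{\pi\}$, and $\mu=\infty$ if there is none. If
$\mu=8$, then $g$ is even, $\Xi=\{\pi,\chi\}$ and $Q(\chi)=0$.
\end{lemma}

\Proof Let $\zeta=(1+i)/\sqrt2$. Milgram's formula and a translation give
$$
\sum_{\xi\in A}i^{Q(\xi)}(-1)^{B(\xi,\eta)}=2^{a/2}\zeta^{r-2}i^{-Q(\eta)}
\qquad(\eta\in A).
$$
The sums for $\eta=0$ and $\eta=\chi$ are complex conjugate, so
\begin{equation}
Q(\chi)\equiv r-2\bmod4 .
\label{Qchi}
\end{equation}
Let $\nu_k$ be the number of $\xi\in\Xi$ with $Q(\xi)\equiv k$. Comparing
$\eta=0$ and $\eta=\pi$, we see that $G=\nu_0-\nu_2+i(\nu_1-\nu_3)$ equals
\begin{equation}
2^{(a-1)/2}\zeta^{r-3},\quad0,\quad2^{(a-1)/2}\zeta^{r-1},\quad
2^{a/2}\zeta^{r-2}
\label{gauss}
\end{equation}
for $g\equiv0,1,2,3\bmod4$ respectively. If $a=1$, then $\Xi=\{\pi\}$. Let
$a\ge2$.

If $\chi=0$, then $\nu_0+\nu_2=|\Xi|=2^{a-1}$. Thus $\nu_2=0$ means
$G=2^{a-1}$, that is, $\tau=(2,2,3)$.

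If $\chi=\pi$, then $\nu_1+\nu_3=2^{a-1}$. The value $3$ is not taken on
$\Xi\setminus\{\pi\}$ exactly when $G=2^{a-1}i$, or $4\mid g$ and
$G=(2^{a-1}-2)i$. This means $\tau=(4,2,3)$ or $(5,3,0)$.

If $\chi\ne0,\pi$, then $\nu_0+\nu_2=\nu_1+\nu_3=2^{a-2}$. Thus $\nu_2=0$
means $\mathrm{Re}\,G=2^{a-2}$, which requires $a\le4$. The $\nu_k$ are
integers, and $\nu_{g-1}\ge1$ for even $g$. This leaves the following
solutions.
\begin{center}
\small
\begin{tabular}{c|ccccccc}
$\tau$&$(2,2,0)$&$(2,2,2)$&$(3,3,0)$&$(3,3,3)$&$(1,3,2)$&$(1,3,3)$&$(2,4,3)$\\
\hline
$\nu_0,\nu_1,\nu_3$&$1,0,1$&$1,1,0$&$2,1,1$&$2,2,0$&$2,1,1$&$2,0,2$&$4,2,2$
\end{tabular}
\end{center}
After removal of $\pi$, the least $m$ is $4$ in the first four columns and
$3$ in the others. Finally, if $\mu=8$, then $L^\varphi=I_{1,1}(2)$, and
$\pi$ is the class of $v_0/2$ or $v_1/2$. The last statement follows. \QED

\subsubsection{Necessity of the conditions of Theorem \ref{all}}

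First, $e$ divides $C\cdot P$ for each isotropic $C\in N$. For $\delta_P=0$
this product is even. For $e=4$ we have $C/2\in N^*$ and
$C\cdot P/2\equiv B(C/2,\chi)\equiv0\bmod2$. For $(14,6,0)$, every vector
of $N$ whose square is divisible by $4$ lies in $2N^*$, because this is
true in $D_4$.

Let $S$ be admissible, $d=\gamma(S)\le(g+1)/2$ and $e\nmid d$. Then
$d^2\ge2g$ by Lemma \ref{small}. This gives (ii) or (iii), unless
$\delta_P=0$ and $d$ is odd, which we now assume. For a minimal splitting,
$D\cdot P$ is odd. So $D$ is not real, and in the notation of
Sect.~\ref{restr} we have $\xi\in\Xi$. Also $r\ge2$, since $w^2<0$.

{\bf The case $\xi\ne\pi$.} If $\mu\ne8$, Lemma \ref{mu} gives
$\mu\le\min\{m,5\}$, and (iii) follows from Lemma \ref{nonreal}.

Let $\mu=8$. Then $\xi=\chi$, so both coordinates of $w\in I_{1,1}(2)$ are
odd, and $8\mid m$. By \eqref{hodge}, either (iii) holds or $d^2=8g-7$. In
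the latter case, as $g$ is even and $g\ge2d$, we get $d\equiv\pm3\bmod8$
and $d\ge19$. Then $g\ge2d+6$ and $d^2\ge5(g+3)$. No pair
\eqref{sporadic} satisfies $d^2=8g-7$, so (iv) holds.

{\bf The case $\xi=\pi$.} Then $g$ is even, $m\equiv\kappa\bmod4$,
$m\ge\kappa$, and $R=(P-F)/2$ lies in $S$. We have
$R^2=(n-4d+2m)/4>0$, so $R\cdot P\ne0$. Since $R\cdot P=g-1-D\cdot P$, we
may apply \eqref{upper} to $R$. It gives $d\le(n-F^2)/4$, that is,
$$
2d\le g-1-m-2D^2 .
$$
In particular $2d\le g-1-\kappa$.

If $m=\kappa$ and $D^2=0$, then $S$ contains $S_2(\kappa,d)$, and
$\Delta>0$ by Lemma \ref{nonreal}. By Lemma \ref{smallD}, we have
$\Delta\ge\kappa$ and $(g,d)$ is not in \eqref{sporadic}. This is (iv).

Otherwise, note that $d^2\ge3g\ge3(2d-1)$ by Lemma \ref{nonreal}, so
$d\ge7$ and $g-1\ge17$. If $D^2>0$, then
$D'^2=n-2d-D^2\ge2d+2m+3D^2\ge26$. So \eqref{hodge} gives
$$
d^2-\kappa(g-1)\ge(m-\kappa)(g-1)+D^2D'^2\ge52>4\kappa .
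$$
For the pairs \eqref{sporadic} the left side is $16$ or $36$. Thus (iv)
holds again.

\subsubsection{Sufficiency of the conditions of Theorem \ref{all}}

By Theorem \ref{nik}(c), we may replace $P$ by any primitive vector of $N$
with the same $n$, $\delta_P$ and $\delta_{\varphi P}$. If $e\mid d$, we
shall find a vector $C$ as in Lemma \ref{one}.

If $e\nmid d$, we shall embed $S_j(m,d)$ as an admissible lattice, where
$(j,m)$ is $(1,2)$, $(1,\mu)$ or $(2,\kappa)$ under (ii), (iii) or (iv)
respectively. We use $j=2$ only when (iii) fails, or when $\mu=8$ and
$(g,d)=(54,21)$; this pair satisfies (iv). So $j=2$ implies $\mu\ge4$, and
hence $a\le3$. The assumptions of Lemma \ref{two} hold, since $\mu=5$
implies $g\not\equiv1\bmod4$. Also $r\ge2$ in all these cases.

It is enough to find $F\in2N^*$ and $w\in2(L^\varphi)^*$ such that $F/2$
and $w/2$ have the same class $\xi\ne0$, and
\begin{equation}
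F^2=-w^2=2m,\qquad F\cdot P=2d,\qquad[P,F]_{pr}=[R,F],
\label{want}
\end{equation}
where $R=P$ for $j=1$ and $R=(P-F)/2$ for $j=2$. Indeed, then $E=(F+w)/2$
lies in $L$, and $[R,E,\bar E]\cong S_j(m,d)$. The vector $w$ is primitive,
because $\xi\ne0$ and $m\le8$. So any $x\in[R,E,\bar E]_{pr}$ has
$x-\bar x=kw$ with $k\in\bz$, and $x-kE\in[P,F]_{pr}$. Thus $[R,E,\bar E]$
is primitive.

Given $\xi\ne0$ with $Q(\xi)\equiv m$, we can take $w=2(z+kc)$ with $z,c$
from Lemma \ref{iso} and a suitable $k\in\bz$, unless $r=a$ and $\xi=\chi$.
In the latter case $w=v_0+\dots+v_{r-1}$ works if $m=r-2$, and
$w=v_0+3v_1$ works if $(r,m)=(2,8)$. It remains to construct $C$ and $F$,
with $\xi$ covered by these remarks.

\medskip
{\bf The case $N=U\oplus N'$, $\delta_P=1$.} Here $e=1$. Let $c\in N'$ be
primitive and isotropic. Take $P=u_1+(g-1)u_2$ and $C=du_2+c$. The lattice
$[P,C]$ is primitive.

\medskip
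{\bf The case $N=U\oplus N'$, $\delta_P=0$.} Here $e=2$. Let $d$ be even.
Take $p'\in(N')^*$ of class $\pi$ and a primitive isotropic $c\in N'$. Put
$$
P=2(u_1+ku_2+p'),\qquad C=k'u_2+c,
$$
choosing $k,k'\in\bz$ so that $P^2=n$ and $C\cdot P=d$. Both vectors are
primitive, and multiplication by $u_2$ shows that $[P,C]$ has index at most
$2$ in $[P,C]_{pr}$. If the index is $2$, then $C/2$ has class $\pi$. So
$g\equiv1\bmod4$, and $2d\le g-1$ because $d$ is even. Thus Lemma \ref{one}
applies.

Let $d$ be odd. For $j=1$, choose $\xi\in\Xi\setminus\{\pi\}$ with
$Q(\xi)\equiv m$ by Lemma \ref{mu}. If $r=a\ge8$, then $\nu_m\ge3$ by
\eqref{gauss}, and we take $\xi\ne\chi$. If $r=a\le7$ and $\xi=\chi$, then
\eqref{Qchi} and the table for $\mu$ give $m=r-2$ or $(r,m)=(2,8)$.

For $j=2$, put $\xi=\pi$. If $\pi=\chi$, then $\mu\ge4$ and the parity of
$g$ force $a=1$, $3\le r\le17$, or $(r,a)=(5,3),(13,3)$. Then $L^\varphi$
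and $N'$ both have a summand $U$.

So $w$ exists in all cases, and Lemma \ref{iso} applies in $N'$ to at least
one member of the pair $\pi,\xi$. Let $y_1\in(N')^*$ represent that member,
with $y_1\cdot c=1$ for an isotropic $c\in N'$. Represent the other member
by $y_2\in u_1+(N')^*$. The pairing of $[y_1,y_2]$ with the isotropic plane
$I=[c,u_2]\subset N$ is unimodular. Therefore, by adding vectors of $I$ to
$y_1,y_2$, we can change $y_1^2$, $y_2^2$ by any even integers and
$y_1\cdot y_2$ by any integer. We obtain representatives $p,z$ of $\pi,\xi$
with
$$
p^2=n/4,\qquad z^2=m/2,\qquad p\cdot z=d/2 .
$$
The lattice $[p,z]$ is primitive in $N^*$, because of its pairing with $I$.
Put $P=2p$ and $F=2z$. Then $P$ is primitive in $N$. The lattice
$[P,F]_{pr}=[p,z]\cap N$ is $[P,F]$ if $\xi\ne\pi$, and it is $[p-z,F]$ if
$\xi=\pi$. This gives \eqref{want}.

\medskip
In the remaining cases $a\ge4$, so $j=1$. The lattices $[P,C]$ and $[P,F]$
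below are primitive: $P$ is primitive, and there is a basis vector whose
coefficient is $0$ in $P$ and $1$ in the other generator. The equality
$r=a$ occurs only for $r=11$. There we shall have $F\cdot u_1=2$ with
$u_1\in U(2)$, so $\xi\ne\chi$ and $w$ exists.

\medskip
{\bf The case $r+a=22$, $\delta_{\varphi P}=0$.} Here $e=4$, $\mu=3$ and
$N=I_{2,a-2}(2)\cong U(2)\oplus I_{1,a-3}(2)$. Since $P$ is characteristic
in $I_{2,a-2}$, we have $g-1\equiv4-a\bmod8$. So $t=(g-1+a)/4$ is an odd
integer. For every even $k$ the vector
\begin{equation}
P=ku_1+tv_0+(t-2)v_1+v_2+\dots+v_{a-3}
\label{model}
\end{equation}
is primitive and characteristic, with $P^2=n$. If $4\mid d$, take $k=d/2$
and $C=u_2$. For other even $d$, take $k=d$ and $F=u_1+u_2$. For odd $d$,
take $k=d-t$ and $F=u_1+u_2+v_0$.

\medskip
{\bf The cases $r+a=22$, $\delta_{\varphi P}=1$, and $(14,6,0)$.} Here
$e=2$. Let $H_k=[P_0,C_0]$ with $P_0^2=2k$, $P_0\cdot C_0=2$, $C_0^2=0$.
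It is $U(2)$ for even $k$ and $I_{1,1}(2)$ for odd $k$. The class of
$P_0/2$ is not characteristic.

Leave aside $(r,a,\delta_\varphi)=(18,4,1)$ with $g$ odd. Then $\mu=2$. If
$\delta_P=0$, we write $N=H_{g-1}\oplus U(2)\oplus K$, where
$K=I_{0,a-4}(2)$ or $D_4$, and take $P=P_0$. If $\delta_P=1$, we are in the
case $(14,6,0)$, and $g$ is even since $P\notin2N^*$. We then write
$N=H_g\oplus U(2)\oplus D_4$ and take $P=P_0+\rho$, where $\rho$ is a root
of $D_4$. In both cases we put $C=(d/2)C_0+u_1$ for even $d$, and
$F=dC_0+u_1+u_2$ for odd $d$.

Finally, consider $(18,4,1)$ with $g$ odd. Write
$N=H_{g-1}\oplus I_{1,1}(2)$ and $P=P_0$. For even $d$, take
$C=(d/2)C_0+v_0+v_1$. Let $d$ be odd. If $g\equiv3\bmod4$, then $\mu=3$,
and we take $F=dC_0+2v_0+v_1$. If $g\equiv1\bmod4$, then $\mu=2$. We use
instead \eqref{model} with $t=(g+3)/4$, $k=d$, and $F=u_1+u_2$. As $k$ is
odd, this $P$ is primitive and not characteristic.

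\medskip
By Lemma \ref{periods}, Theorem \ref{all} is proved. Each of its conditions
(ii)--(iv) implies $d\ge3$, and for $e=4$ each implies $d\ge4$. This gives
Theorem \ref{least}(i).

\subsection{The case $r=19$}

In \cite{N05} these components are described by the binary lattice
$P^\perp_N$ and a gluing isomorphism. We work instead with the
$O(N)$-orbit of $P$.

\begin{lemma}\label{l19}
Let $d\ge1$ and $d^2<2g$. If $N$ has an isotropic vector of degree $d$,
then $\gamma(\M)\le d$. Moreover, $d\in\Gamma(\M)$ if and only if $N$ has a
primitive isotropic vector $C$ of degree $d$ for which there is no relation
\begin{equation}
P=d'C+dC',\qquad C'\in N,\quad C'^2=0,\quad C\cdot C'=1,\quad0<d'<d .
\label{rel}
\end{equation}
\end{lemma}

\Proof Let $C\in N$ be isotropic of degree $d$, and $S=[P,C]_{pr}$. Suppose
that $\rho\in S$ is a root orthogonal to $P$. Expressing $C$ through $P$
and $\rho$, we get $d^2=(g-1)(C\cdot\rho)^2$, so $C\cdot\rho=\pm1$. Then
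$S=[C,\rho]\cong U$ and $n=2$, which is false. Thus $S$ is admissible, and
$d'=\gamma(S)\le d$ by \eqref{upper}.

If $d'<d$, Lemma \ref{small} gives an isotropic $C'\in S$ of degree $d'$.
For primitive $C$ it is independent of $C$, and $(C\cdot C')P=d'C+dC'$.
Hence $(g-1)\,C\cdot C'=dd'\le d^2-2<2(g-1)$, and \eqref{rel} holds. This
proves sufficiency.

Conversely, an admissible lattice with $\gamma=d$ contains a real isotropic
$C$ of degree $d$, by Lemma \ref{small}. By \eqref{upper} it has no
isotropic vector of smaller positive degree. So $C$ is primitive and
\eqref{rel} is impossible. \QED

By Lemmas \ref{small} and \ref{l19}, the number $\gamma(\M)$ equals the
least positive degree $d$ of an isotropic vector of $N$, provided that
$d^2<2g$. We now check that this inequality always holds.

\subsubsection{The case $(r,a,\delta_\varphi)=(19,1,1)$}
Here $X(\br)=T_1\amalg(T_0)^8$ and $N=U\oplus\langle2\rangle$. Following
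Gauss, we identify $N$ with the lattice of forms
$f=f_0x^2+2f_1xy+f_2y^2$, the square of $f$ being $2(f_1^2-f_0f_2)$. The
primitive isotropic vectors are $\pm l^2$, where $l=y_0x-x_0y$ is a
primitive linear form, and $f\cdot l^2=-f(x_0,y_0)$. In particular,
$l_1^2\cdot l_2^2=-\det(l_1,l_2)^2$. So an isometry takes the pair
$(x^2,y^2)$ to $\pm(l_1^2,l_2^2)$ for a basis $l_1,l_2$. It follows that
$O(N)$ is generated by $-1$ and $GL_2(\bz)$.

Let $f$ correspond to $P$, and let $d$ be the least non-zero value of
$|f|$. We may assume that $f_0=d$ and $|f_1|\le d/2$. If $d^2>g-1$, then
$|df_2|=|f_1^2-(g-1)|<d^2$, so $f_2=0$ and $f_1\ne0$. The value $d-2|f_1|$
of $f$ must then vanish too. Since $P$ is primitive, $|f_1|=1$ and $g=2$,
which is excluded. Thus $d^2\le g-1$, and Theorem \ref{least}(ii) follows.

Recall Markov's theorem \cite[Chapter II]{Ca}. An indefinite binary form of
discriminant $\mathcal D$ has $\inf|f|>\frac13\sqrt{\mathcal D}$ on
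$\bz^2\setminus\{0\}$ if and only if it is equivalent to a multiple of a
Markov form $\Phi$. Such a form is attached to each solution of
$k^2+k_1^2+k_2^2=3kk_1k_2$ in integers $k\ge k_1,k_2>0$. It is integral of
discriminant $9k^2-4$, and both its first coefficient and its minimum are
$k$.

Thus, {\it if $g-1$ is not a square, the components with
$\gamma(\M)>\frac23\sqrt{g-1}$ are exactly those given by multiples of
Markov forms.} There are infinitely many odd $k$, and for them $f=2\Phi$
gives a component with
\begin{equation}
g=9k^2-3,\qquad\gamma(\M)=2k .
\label{markov}
\end{equation}
For example, $10x^2+22xy-10y^2$ and $2x^2+2xy-110y^2$ give components with
$g=222$ and equal invariants \eqref{inv}. Their least gonalities are $10$
and $2$.

\subsubsection{The case $(r,a,\delta_\varphi)=(19,3,1)$}
Here $X(\br)=(T_0)^9$ and $N=I_{2,1}(2)$. Choose $P=(p_1,p_2,p_3)$ in its
orbit with $p_1\ge p_2\ge0$ and with $p_3\ge0$ minimal. The reflection in
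$(1,1,1)$ replaces $p_3$ by $3p_3-2(p_1+p_2)<p_3$. So minimality gives
$p_1+p_2\ge2p_3$, and hence $|p_2-p_3|\le p_1-p_3$.

If $p_2\ne p_3$, one of the vectors $\pm(0,1,1)$ has degree
$d=2|p_2-p_3|$, and
$$
d^2/2\le(p_1-p_3)^2+(p_2-p_3)^2\le p_1^2+p_2^2-2p_3^2\le g-1 .
$$
If $p_2=p_3$, then $g-1=p_1^2$, and $0<p_3<p_1$ by primitivity. The vectors
$(1,0,1)$ and $(0,1,-1)$ have degrees $2(p_1-p_3)$ and $4p_3$. The smaller
of them is at most $4p_1/3<\sqrt{2(g-1)}$. This proves Theorem
\ref{least}(iii).

The map $(p_1,p_2,p_3)\mapsto(f_0,f_1,f_2)=(p_3+p_2,p_1,p_3-p_2)$ is an
isometry of $N$ onto the lattice of forms with $f_0\equiv f_2\bmod2$. This
lattice contains the forms $2\Phi$ of \eqref{markov}. So for
$g=9k^2-3$ there is also a component with $X(\br)=(T_0)^9$ and
$\gamma(\M)\ge2k$. This proves the last statement of Theorem \ref{least}.

\subsubsection{The set $\Gamma(\M)$}

\begin{theorem}\label{th19}
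Let $r=19$.

(a) Let $a=1$ and $d^2<2g$, $d\ge 1$. Then $d\in\Gamma(\M)$ if and only if
$f$ or $-f$ is equivalent to a form $dx^2+2bxy+cy^2$ such that $d\nmid b$
or $d^2<g$.

(b) Let $a=3$ and $d^2<2g$, $d\ge 1$. Then $d\in\Gamma(\M)$ if and only if
$d=2|p_1x+p_2y-p_3z|$ for a primitive integral solution of $x^2+y^2=z^2$.

(c) The set $\Gamma(\M)$ consists of the numbers $\gamma(S)$, where $S$ has
no root orthogonal to $P$ and is one of the lattices
$$
M,\qquad(M\oplus\bz w)+\bz\,(F+w)/2 .
$$
Here $M\ni P$ is a primitive hyperbolic sublattice of $N$ with
$|\det M|\le(g+1)^2$, the vector $F\in M\cap2N^*$ is non-zero modulo $2M$,
and $w^2=-2m$ with $2\le m\le g$, $m\equiv F^2/2\bmod4$. Up to isomorphism,
these pairs $(S,P)$ form a finite and effectively computable list.
\end{theorem}

\Proof In (a), take $C=-y^2$. The relation \eqref{rel} says that a
substitution $x\mapsto x+ky$ brings the form to $dx^2-d'y^2$ with $d'<d$.
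This means that $d\mid b$ and $d^2>g-1$. In (b) all products in $N$ are
even, so \eqref{rel} cannot occur. Thus (a) and (b) follow from Lemma
\ref{l19}.

Since $L^\varphi$ has a summand $U$, for any $(M,F,m)$ in (c) there is a
primitive $w\in L^\varphi$ with $w^2=-2m$ and $(F+w)/2\in L$. As after
\eqref{want}, the resulting lattice is primitive in $L$. So all the numbers
in (c) belong to $\Gamma(\M)$.

Conversely, $[(g+3)/2]$ comes from $M=\bz P$. For a smaller value
$d=\gamma(S)$, take a minimal splitting and replace $S$ by
$[P,D,\bar D]_{pr}$. Put $M=S\cap N$. If $D$ is real, then $S=M$ and
$|\det M|\le d^2$. Otherwise use \eqref{Fw}. The bounds on $m$ and $\det M$
follow from \eqref{hodge} and \eqref{det}. If $w=kw_0$ with $k\ge2$, then
$D-w_0$ has the same degree as $D$ and a larger square, contrary to
\eqref{upper}. So $w$ is primitive, $F\notin2M$, and $S=M+\bz D$.

A lattice $M\ne\bz P$ has rank two. It is determined by a generator $v$ of
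$P^\perp_M$, and $0<-v^2\le n|\det M|$. The stabilizer of $P$ in $O(N)$ has
finite index in the orthogonal group of the binary lattice $P^\perp_N$. So
the vectors $v$ form finitely many orbits, which are listed by reduction of
binary forms. For each $S$, finding the splittings and the roots orthogonal
to $P$ is a finite search, since $P^\perp_S$ is negative definite. \QED

\subsection{The case $r=20$}

Here $X(\br)=(T_0)^{10}$, and $N=I_{2,0}(2)$ is positive definite. So
$S\cap N=\bz P$ for every admissible $S$; for quartics compare
\cite[Remark 1.5]{Be}. Suppose that $d=\gamma(S)\le(g+1)/2$. A minimal
splitting cannot be real, and it has $F=P$. By Lemma \ref{nonreal}, $g$ is
odd and $d=(g+1)/2$. In particular, $\Gamma(\M)=\{g/2+1\}$ for even $g$.

Let $g$ be odd. As $g-1$ is a sum of two coprime squares,
$Q(\pi)\equiv g-1\equiv2\bmod4$. Lemma \ref{iso} gives $w\in L^\varphi$
with $w^2=-4$ and $D=(P+w)/2\in L$. The lattice $S=[D,\bar D]$ is
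primitive, and $P^\perp_S=\bz w$, so $S$ is admissible. The equality
$P=D+\bar D$ is a splitting with $D\cdot\bar D=(g+1)/2$. Hence
$\Gamma(\M)=\{(g+1)/2,(g+3)/2\}$.

This gives statement (iv) and completes the proof of Theorem \ref{least}.

\end{document}
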